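\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{enuma}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cmod}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\caly}{\mathcal{Y}}
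\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}

\title{Algebras from partial cluster-tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which finite dimensional algebras are endomorphism algebras of partial cluster-tilting objects. We show that all string algebras and all algebras of finite representation type arise in this way in Hom-finite generalized cluster categories. We also find a necessary condition, in terms of Yoneda products at smooth points of module schemes. It shows that some algebras, for instance $k[x,y,z]/(x,y,z)^3$, arise in no Hom-finite $2$-Calabi-Yau triangulated category with a cluster-tilting object.
\end{abstract}

\maketitle

\section{Introduction}

We realize several large classes of finite dimensional algebras as endomorphism algebras of partial cluster-tilting objects, and we prove that not every algebra has such a realization.

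Let $k$ be an algebraically closed field, and let $\calc$ be a Hom-finite $2$-Calabi-Yau triangulated category with a cluster-tilting object. A \emph{partial cluster-tilting object} is a direct summand of a cluster-tilting object of $\calc$. The main examples of such categories are the generalized cluster categories of Amiot \cite{Amiot}. One of them, denoted by $\calc_B$, is attached to each $\tau_2$-finite algebra $B$ of global dimension at most two.

David-Roesler and Schiffler proved that every surface algebra is the endomorphism algebra of a partial cluster-tilting object in a generalized cluster category \cite[Theorem 1]{DRS}. Baur and Coelho Sim\~oes extended this to all gentle algebras, and showed that the cluster categories of unpunctured surfaces give no other algebras \cite{BCS}. Surfaces with punctures give further algebras, among them the skew-gentle algebras, see \cite{HZZ,HL}, and the Brauer graph algebras whose multiplicities are invertible in $k$, see \cite{Demonet}. In all of these results the category comes from a surface. By working with the categories $\calc_B$ instead, we obtain the following.

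\begin{thmone}
Let $A$ be Morita equivalent to one of the following algebras.
\begin{enuma}
\item An algebra of finite representation type or, more generally, an algebra whose projective modules lie in a torsion-free class with finitely many indecomposable objects.
\item A string algebra.
\item The skew group algebra of a string algebra by a finite group of automorphisms of its bound quiver whose order is invertible in $k$.
\item An algebra with radical square zero.
\end{enuma}
Then $A$ is the endomorphism algebra of a partial cluster-tilting object in a Hom-finite generalized cluster category. In fact, there are a $\tau_2$-finite algebra $B$ of global dimension at most two and an idempotent $e\in B$ such that
\[A\cong eBe\cong \End_{\calc_B}(eB).\]
\end{thmone}

Part (b) contains the surface algebras and all gentle algebras, and it allows relations of any length. Part (c) contains the skew-gentle algebras in characteristic different from two, see \cite{GP}. Parts (a) and (d) contain wild algebras.

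The strongest possible form of the theorem of David-Roesler and Schiffler would be that \emph{every} finite dimensional algebra occurs. The analogue in higher dimension is true: Ladkani has shown that, for $m>2$, every finite dimensional algebra is the endomorphism algebra of an $m$-cluster-tilting object in an $m$-Calabi-Yau category \cite{Lad}. For $m=2$, the endomorphism algebras of cluster-tilting objects are Gorenstein \cite{KR}, but Theorem 1 shows that this restriction disappears for partial cluster-tilting objects. Our second result is a restriction that remains.

\begin{thmtwo}
Let $A$ be the endomorphism algebra of a partial cluster-tilting object in a Hom-finite $2$-Calabi-Yau triangulated category. If an $A$-module $M$ is a smooth point of the scheme of $A$-modules of its dimension, then the Yoneda product
\[\Ext^1_A(M,M)\times\Ext^1_A(M,M)\longrightarrow\Ext^2_A(M,M)\]
is zero.
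\end{thmtwo}

Here the category need not be a generalized cluster category, or even algebraic. The proof rests on the stable Calabi-Yau property of Keller and Reiten \cite{KR}. The idea of testing an algebra by multiplying the tangent vectors of a family of modules comes from Oppermann's work on representation dimension \cite{Opp}. As an application, we disprove the statement that every algebra occurs.

\begin{thmthree}
None of the following algebras is the endomorphism algebra of a partial cluster-tilting object in a Hom-finite $2$-Calabi-Yau triangulated category.
\begin{enuma}
\item The algebras $k[x_1,\dots,x_n]/(x_1,\dots,x_n)^\ell$ with $n\ge3$ and $\ell\geq 3$.
\item The Beilinson algebra of the projective plane.
\item The tensor product of two Kronecker algebras.
\item The Pappus algebra of Definition \ref{def pappus}, which is given by a tree quiver with monomial relations of length two.
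\end{enuma}
\end{thmthree}

Thus Theorem 1 cannot be extended from string algebras to quadratic monomial algebras, from radical square zero to radical cube zero, or from hereditary algebras to algebras of global dimension two. We do not obtain a complete description of the algebras that occur, see Remark \ref{rem open}.

Section \ref{sect 2} collects the results from the literature that we use. In section \ref{sect 3}, we construct the algebras $B$ and prove Theorem 1. Theorem 2 is proved in section \ref{sect 4}, and it is applied in section \ref{sect 5} to the algebras of Theorem 3.

\section{Preliminaries and notation}\label{sect 2}

The field $k$ has arbitrary characteristic. Modules are finite dimensional right modules, $D=\Hom_k(-,k)$, and paths are composed from left to right. Additive categories are $k$-linear and have split idempotents.

\subsection{String algebras}
A finite dimensional bound quiver algebra $kQ/I$ is a \emph{string algebra} if $I$ is generated by paths and the following conditions hold.
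\begin{itemize}
\item[(S1)] Each vertex is the source of at most two arrows and the target of at most two arrows.
\item[(S2)] For each arrow $b$, there is at most one arrow $a$ with $ab\notin I$ and at most one arrow $c$ with $bc\notin I$.
\end{itemize}
Its indecomposable modules are the string modules and the band modules \cite{BR}.

\subsection{Generalized cluster categories}
Let $B$ be a finite dimensional algebra of global dimension at most two. Put $E=\Ext^2_B(DB,B)$, and let
\[\Pi(B)=\bigoplus_{n\ge0}\Pi_n,\qquad \Pi_n=E^{\otimes_B n},\]
be the tensor algebra. We have $-\otimes_BE\cong\Ext^2_B(DB,-)$. The algebra $B$ is \emph{$\tau_2$-finite} if $\Pi_n=0$ for large $n$. By Nakayama's lemma, it is enough that $\Pi_n=(\rad B)\Pi_n$ for large $n$.

\begin{thm}\label{thm amiot}
If $B$ is $\tau_2$-finite, then its generalized cluster category $\calc_B$ is Hom-finite and $2$-Calabi-Yau, and $B$ is a cluster-tilting object of $\calc_B$ with endomorphism algebra $\Pi(B)$.
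\end{thm}
\begin{proof}
This is proved in \cite[Section 4]{Amiot}.
\end{proof}

Suppose that $B=kQ/I$, and let $\fm$ be the arrow ideal of $kQ$. A \emph{minimal system of relations} is a set of relations which induces a basis of $I/(I\fm+\fm I)$. One is obtained from the minimal projective resolutions of the simple modules, with one relation for each indecomposable summand of the term of degree two. For each relation $r$ in the system, take a new arrow $\rho_r$ from the target of $r$ to its source, and put $W=\sum_r r\rho_r$.

\begin{prop}\label{prop potential}
The algebra $\Pi(B)$ is generated by $B$ and elements $\rho_r$ of degree one, and the cyclic derivative $\partial_aW$ vanishes in $\Pi(B)$ for every arrow $a$ of $Q$.
\end{prop}
\begin{proof}
This is the presentation of $E\cong\Ext^2_{B^e}(B,B^e)$ given by the minimal projective bimodule resolution of $B$, see \cite[Section 6.9]{Keller}.
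\end{proof}

\subsection{$2$-Calabi-Yau tilted algebras}\label{sect cy}
An algebra $J$ is \emph{$2$-Calabi-Yau tilted} if it is the endomorphism algebra of a cluster-tilting object in a Hom-finite $2$-Calabi-Yau triangulated category. The endomorphism algebras of partial cluster-tilting objects are therefore the algebras $eJe$, where $J$ is $2$-Calabi-Yau tilted and $e$ is an idempotent. We do not require these objects to be basic.

\begin{thm}\label{thm KR}
A $2$-Calabi-Yau tilted algebra $J$ is Gorenstein of dimension at most one, and its stable category $\cald$ of Cohen-Macaulay modules is $3$-Calabi-Yau.
\end{thm}
\begin{proof}
See \cite[Sections 2 and 3]{KR}.
\end{proof}

By \cite{Buch}, the category $\cald$ is the quotient of the bounded derived category of $J$ by the perfect complexes. Since the Gorenstein dimension is at most one, the natural map $\Ext^n_J(X,Y)\to\Hom_\cald(X,Y[n])$ is surjective for $n=1$ and bijective for $n\ge 2$. Serre duality in $\cald$ therefore gives linear forms $t_X\colon\Ext^3_J(X,X)\to k$, for $X\in\cmod J$, with the following properties.
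\begin{itemize}
\item[(T1)] $t_X(f\zeta)=t_Y(\zeta f)$ for all $f\in\Hom_J(Y,X)$ and $\zeta\in\Ext^3_J(X,Y)$.
\item[(T2)] If $\xi\in\Ext^2_J(X,X)$ and $t_X(z\xi)=0$ for all $z\in\Ext^1_J(X,X)$, then $\xi=0$.
\end{itemize}

\subsection{Module schemes}
For a finite dimensional algebra $A$, let $\rep(A,d)$ be the scheme of algebra homomorphisms $A\to\Mat_d(k)$. We compute $\Ext^*_A(X,Y)$ as the Hochschild cohomology of $A$ with coefficients in $\Hom_k(X,Y)$. Up to sign, the Yoneda product is then the cup product. The tangent space of $\rep(A,d)$ at $M$ is the space of $1$-cocycles with values in $\End_k M$, and the coboundaries are the tangent vectors coming from $\mathrm{GL}_d$.

Let $R=k\langle u,v\rangle/(u^2,v^2,vu)$. This local algebra has the basis $1,u,v,uv$.

\begin{lemma}\label{lem test}
Let $M$ be a point of $\rep(A,d)$.
\begin{enuma}
\item If $M$ belongs to a family of modules over a smooth variety whose tangent vectors at $M$ span $\Ext^1_A(M,M)$, then $M$ is a smooth point.
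\item The cup product of two $1$-cocycles $\delta,\delta'$ is a coboundary if and only if there is an algebra homomorphism $A\to\Mat_d(R)$ of the form $M+\delta u+\delta'v+\eta\,uv$.
\end{enuma}
\end{lemma}
\begin{proof}
Part (a). Let $Z$ be the base of the family. The morphism $\mathrm{GL}_d\times Z\to\rep(A,d)$ has a smooth source, and it is surjective on tangent spaces at a point over $M$. Hence $M$ is smooth.

Part (b). The displayed map is multiplicative exactly when
\[\eta(ab)-\eta(a)M(b)-M(a)\eta(b)=\delta(a)\delta'(b)\quad\text{for all } a,b\in A.\qedhere\]
\end{proof}

\section{Algebras from subcategories closed under submodules}\label{sect 3}

In this section, we prove Theorem 1. Auslander algebras of suitable subcategories of $\cmod A$ give the required endomorphism algebra at once, but they need not be $\tau_2$-finite. The main work is to modify them so that they become $\tau_2$-finite.

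\subsection{Definition of realizations}

\begin{dfn}
A \emph{realization} of $A$ is a pair $(B,e)$, where $B$ is a finite dimensional algebra of global dimension at most two and $e\in B$ is an idempotent such that $eBe\cong A$ and $Ee=0$.
\end{dfn}

Since $Ee=\Ext^2_B(D(Be),B)$, the last condition says that the injective module $D(Be)$ has projective dimension at most one. It implies that $\Pi_ne=0$ for $n\ge1$, hence that $e\,\Pi(B)\,e=eBe$. By Theorem \ref{thm amiot}, a $\tau_2$-finite realization gives
\begin{equation}\label{eq end}
\End_{\calc_B}(eB)\cong A .
\end{equation}
The existence of a $\tau_2$-finite realization depends only on the Morita class of $A$.

Let $\cale=\add M$ be a subcategory of $\cmod A$, with $M$ basic. We call $\Lambda=\End_AM$ the \emph{Auslander algebra} of $\cale$. Its vertices are the indecomposable objects of $\cale$, and its projective modules are the modules $\Hom_A(M,X)$ with $X\in\cale$. A path from $X$ to $Y$ in its quiver represents a morphism $Y\to X$.

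Recall that $A$ is \emph{torsionless-finite} if only finitely many indecomposable modules are submodules of projective modules. The bound on the global dimension in the next result is well known, see \cite{Ringel}.

\begin{prop}\label{prop sub}
\mbox{}
\begin{enuma}
\item Suppose that $\cale=\add M$ contains $A$ and is closed under submodules. Let $e\in\Lambda$ be the projection onto a projective summand $P$ of $M$. Then $(\Lambda,e)$ is a realization of $\End_AP$.
\item An algebra has a realization if and only if it is torsionless-finite.
\end{enuma}
\end{prop}

\begin{proof}
Part (a). The kernel of a morphism in $\cale$ lies in $\cale$. Hence the kernel of a morphism between projective $\Lambda$-modules is projective, and $\Lambda$ has global dimension at most two. We have $D(\Lambda e)\cong\Hom_A(M,\nu P)$, where $\nu$ is the Nakayama functor. A right $\cale$-approximation of $\nu P$ has its kernel in $\cale$, so $D(\Lambda e)$ has projective dimension at most one.

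Part (b). If $A$ is torsionless-finite, apply (a) to the category of submodules of projective modules. Conversely, let $(B,e)$ be a realization and let $X\subset A^m$. Then $X$ is the kernel of a morphism $A^m\to(DA)^n$, and this morphism is the restriction of a morphism $f\colon (eB)^m\to D(Be)^n$. As $\Ext^3_B=0$, every submodule of $D(Be)^n$ has projective dimension at most one. Hence $\ker f$ is projective, and $X=(\ker f)e$ lies in $\add Be$.
\end{proof}

\subsection{Splitting the vertices of an Auslander algebra}
In this subsection, $A$ is basic and $\cale=\add M$ contains $A$ and is closed under submodules and extensions. Let $\Lambda$ be its Auslander algebra, $\fr=\rad\Lambda$, and let $Q$ be the quiver of $\Lambda$.

For a projective vertex $X$, the inclusion $\rad X\to X$ is minimal right almost split in $\cale$. By \cite{AS}, every other vertex $X$ is the end term of an almost split sequence in $\cale$. We denote its first term by $\tau X$. The map $X\mapsto\tau X$ is injective.

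A \emph{mesh matrix} at a nonprojective vertex $X$ is an invertible matrix $(\mu_{a,c})$, whose rows are indexed by the arrows $a$ starting at $X$ and whose columns are indexed by the arrows $c$ ending at $\tau X$, such that $\mu_{a,c}=0$ unless $ac$ is a path. The almost split sequences give a minimal system of relations
\begin{equation}\label{eq mesh}
r_X=\sum_{a,c}\lambda_{a,c}\,ac+(\text{paths of length at least }3)
\end{equation}
for $\Lambda$, where $X$ is nonprojective and $(\lambda_{a,c})$ is a mesh matrix at $X$.

The next lemma is a variant of results of Bongartz and Gabriel \cite{BG} and of Igusa and Todorov \cite{IT}. We adapt the proof of the former.

\begin{lemma}\label{lem mesh}
Choose an arbitrary mesh matrix $(\mu_{a,c})$ at each nonprojective vertex, and let $\Gamma$ be the quotient of $kQ$ by the corresponding relations $\sum\mu_{a,c}\,ac$, graded by path length. If $\fr^n=0$, then $\Gamma_n=0$.
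\end{lemma}

\begin{proof}
For an arrow $a$ starting at a nonprojective vertex $X$, put $a^\sharp=\sum_c\mu_{a,c}c$. These elements form a basis of the span of the arrows ending at $\tau X$.

We first construct linear maps $f_1,f_2,\ldots$ from the span of the arrows to $\fr$. They respect sources and targets, they induce isomorphisms onto $\fr/\fr^2$, and they satisfy
\[\sum_{s(a)=X}f_i(a)f_{i+1}(a^\sharp)=0\quad\text{for each nonprojective } X.\]
Choose $f_1$ arbitrarily. Given $f_i$, the morphisms $f_i(a)$ with $s(a)=X$ form a minimal right almost split morphism. Let the $f_{i+1}(a^\sharp)$ be the components of its kernel, which is minimal left almost split. On the arrows ending at the remaining vertices, let $f_{i+1}$ agree with $f_1$.

The rule $F_i(a_1a_2\cdots a_n)=f_i(a_1)f_{i+1}(a_2)\cdots f_{i+n-1}(a_n)$ defines surjective linear maps $F_i\colon\Gamma\to\Lambda$ with $F_i(\Gamma_n)\subset\fr^n$. The lemma follows from the claim that
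\[w\in\Gamma_n\ \text{ and }\ F_i(w)\in\fr^{n+1}\quad\text{imply}\quad w=0.\]
We prove this by induction on $n$, for all $i$ at once. It is clear for $n\le1$. Let $n\ge2$. We may assume that $w=\sum_a aw_a$, where $a$ runs through the arrows starting at one vertex $X$, and $w_a\in\Gamma_{n-1}$. There are elements $u_a\in\fr^n$ with
\[\sum_af_i(a)\bigl(F_{i+1}(w_a)-u_a\bigr)=0.\]
If $X$ is projective, then $F_{i+1}(w_a)=u_a$ for all $a$, so $w_a=0$ by induction. Otherwise there is $h\in e_{\tau X}\Lambda$ such that $F_{i+1}(w_a)-u_a=f_{i+1}(a^\sharp)h$ for all $a$. Write $h=\sum_mF_{i+2}(h_m)$ with $h_m\in e_{\tau X}\Gamma_m$. Then
\[F_{i+1}\Bigl(w_a-\sum_{m\le n-2}a^\sharp h_m\Bigr)\in\fr^n.\]
The element in parentheses has components in degrees at most $n-1$. By induction, it has no nonzero component of lowest degree, so it is zero. Hence $w_a=a^\sharp h_{n-2}$ and $w=\sum_a aa^\sharp h_{n-2}=0$.
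\end{proof}

Now let
\[B=\begin{pmatrix}\Lambda&\Lambda\\ \fr&\Lambda\end{pmatrix}.\]
Each vertex $X$ of $Q$ gives two vertices $X^-$ and $X^+$ of $B$, in the first and the second diagonal entry respectively. The quiver of $B$ has an arrow $b_X\colon X^-\to X^+$ for each $X$, and an arrow $a\colon X^+\to Y^-$ for each arrow $a\colon X\to Y$ of $Q$. We write $b$ for any of the arrows $b_X$. Let $e^+\in B$ be the sum of the idempotents at the vertices $X^+$ with $X$ projective.

\begin{prop}\label{prop split}
The pair $(B,e^+)$ is a $\tau_2$-finite realization of $A$.
\end{prop}

\begin{proof}
A $\Lambda$-module $F$ gives a $B$-module $\widehat F=(F,F)$ of row vectors. This functor is exact, and it sends the projective module $P_X$ to $P_{X^-}$. We have
\[\rad P_{X^-}=P_{X^+},\qquad \rad P_{X^+}=\widehat{\rad P_X},\qquad D(Be^+)=\widehat{D(\Lambda e)},\]
where $e\in\Lambda$ is the projection onto $A$. Also $e^+Be^+\cong A$. By Proposition \ref{prop sub}, the pair $(B,e^+)$ is a realization of $A$. The same formulas show that a minimal system of relations for $B$ is obtained from \eqref{eq mesh} by inserting $b$ between any two consecutive arrows. The potential is therefore
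\[W=\sum_X\Bigl(\sum_{a,c}\lambda_{a,c}\,abc+(\text{paths containing $b$ at least twice})\Bigr)\rho_X,\]
with $\rho_X\colon(\tau X)^-\to X^+$. Put $\Pi=\Pi(B)$, and consider the graded right $\Pi$-module $N=\Pi/(\rad B)\Pi$. We must show that $N_n=0$ for large $n$.

\emph{Step 1. The arrows $b$ annihilate $N$.} This is clear for $N_0$. Suppose that $N_nb=0$ for all arrows $b$. Fix a nonprojective vertex $X$, and let $c$ be an arrow of $Q$ ending at $\tau X$. In $W$, the arrow $c$ is always followed by $b$ or by $\rho_X$. So $\partial_cW$ is the sum of $\sum_a\lambda_{a,c}\,\rho_Xab$, of longer terms beginning with some $\rho_Xab$, and of terms beginning with $b$. The terms beginning with $b$ annihilate $N_n$. Since $(\lambda_{a,c})$ is invertible, the $B$-module $U=\sum_aN_n\rho_XabB$ satisfies $U=U\rad B$. Hence $U=0$.

It follows that $N_{n+1}=\sum_XN_n\rho_XB$ is spanned by the spaces $N_n\rho_X$ and $N_n\rho_Xa$. The former lie at vertices $X^+$, where no arrow $b$ starts, and the latter are annihilated by $b$ because $U=0$. This completes Step 1.

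Thus $N$ is a quotient of $\overline\Pi=\Pi/(b)$, where $(b)$ is the ideal generated by all the arrows $b$.

\emph{Step 2. The algebra $\overline\Pi$ vanishes in large degrees.} For an arrow $a\colon X\to Y$ of $Q$, define an element of $\overline\Pi$ from $Y^+$ to $X^+$ by
\[\bar a=\sum_c\lambda_{a,c}\,c\rho_X\]
if $X$ is nonprojective, and by $\bar a=0$ otherwise. In $\overline\Pi$, the relation $\partial_{b_Y}W=0$ reads
\begin{equation}\label{eq db}
\sum_{t(c)=Y}\bar c\,c=0.
\end{equation}
Let $X$ be nonprojective, and let $(\mu_{a,c})$ be the inverse transpose of the matrix $(\lambda_{a,c})$ at $X$. It is again a mesh matrix, and
\begin{equation}\label{eq crho}
c\rho_X=\sum_a\mu_{a,c}\,\bar a
\end{equation}
for each arrow $c$ ending at $\tau X$. Take $Y=\tau X$ in \eqref{eq db} and multiply on the right by $\rho_X$. This gives $\sum_{a,c}\mu_{a,c}\,\bar c\,\bar a=0$. Hence $a\mapsto\bar a$ extends to a product-reversing map from the algebra $\Gamma$ of Lemma \ref{lem mesh} to $\overline\Pi$. If $\fr^n=0$, then every product of $n$ elements $\bar a$ is therefore zero.

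A path without $b$ alternates between arrows of $Q$ and arrows $\rho_X$. If its degree is greater than $n$, then it contains $n$ consecutive factors of the form $c\rho_X$, and it vanishes in $\overline\Pi$ by \eqref{eq crho}.
\end{proof}

\subsection{Local modules over string algebras}
Let $C$ be a string algebra. The projective module at a vertex $v$ has two \emph{arms}. These are the maximal nonzero paths starting at $v$, where trivial paths are added if there are fewer than two. Let $m_1,m_2\ge0$ be their lengths. For $0\le i\le m_1$ and $0\le j\le m_2$, let $M_v(i,j)$ be the quotient of $e_vC$ whose basis consists of the initial subpaths of the first arm of length at most $i$ and those of the second arm of length at most $j$. Let $\cale$ be the additive closure of all these modules.

A $C$-module $X$ lies in $\cale$ if and only if $Xa\cap Xb=0$ for any two different arrows $a,b$. Indeed, the modules $M_v(i,j)$ satisfy this condition. Every other string, and every band up to rotation, has a subword $ab^{-1}$, and the corresponding module violates the condition. In particular, $\cale$ is closed under submodules; compare \cite[5.10]{Ringel}.

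Let $X=M_v(i,j)$. For $s=1,2$, denote by $U_s(X)$ the submodule generated by the first arrow of the $s$-th arm. It is uniserial or zero, and $\rad X=U_1(X)\oplus U_2(X)$. Put
\[Y_1=\begin{cases}M_v(i+1,j)&\text{if } i<m_1,\\ U_2(X)&\text{if } i=m_1,\end{cases}
\qquad
Y_2=\begin{cases}M_v(i,j+1)&\text{if } j<m_2,\\ U_1(X)&\text{if } j=m_2,\end{cases}\]
and let $y_s\colon Y_s\to X$ be the projection or the inclusion. If $X$ is not projective, put
\begin{equation}\label{eq theta}
\theta X=\begin{cases}
M_v(i+1,j+1)&\text{if } i<m_1,\ j<m_2,\\
U_1(M_v(i+1,j))&\text{if } i<m_1,\ j=m_2,\\
U_2(M_v(i,j+1))&\text{if } i=m_1,\ j<m_2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem theta}
Suppose that each sequence $X,\theta X,\theta^2X,\ldots$ reaches a projective module. Then the Auslander algebra $B$ of $\cale$ is $\tau_2$-finite.
\end{lemma}

\begin{proof}
Right multiplication by a path sends distinct basis paths of $M_v(i,j)$ to distinct basis paths or to zero. Hence the morphisms between two indecomposable objects of $\cale$ are spanned by the \emph{path maps}, which send the generator to a basis path.

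A non-invertible path map to $X$ is either a projection from a larger module $M_v(i',j')$, or has its image in $U_1(X)$ or $U_2(X)$. In both cases it factors through $y_1$ or $y_2$. Here we use that $U_1(X)$ lifts to $M_v(i,j+1)$ if $j<m_2$, and similarly for $U_2(X)$. So $(y_1,y_2)\colon Y_1\oplus Y_2\to X$ is right almost split in $\cale$.

This morphism is injective if $X$ is projective. Otherwise its kernel is $\theta X$, embedded by $(z_1,-z_2)$, where $z_s\colon\theta X\to Y_s$ is the projection or the inclusion. The $z_s$ are not invertible, so we have found the minimal projective resolutions of the simple $B$-modules. Thus the arrows of $B$ starting at $X$ are the nonzero maps $y_s$, and the elements
\[r_X=y_1z_1-y_2z_2\]
form a minimal system of relations. A term is omitted here if $Y_s=0$. By the definition of the $y_s$, each nonzero $z_s$ is an arrow starting at $Y_s$.

We claim that an arrow occurs at most once as a second factor $z_s$. Up to exchanging the arms, there are three cases.
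\begin{itemize}
\item The inclusion $U_1(M_v(i+1,m_2))\to M_v(i+1,m_2)$ occurs only for $X=M_v(i,m_2)$.
\item The projection $M_v(i+1,j)\to M_v(i,j)$ with $j\ge1$ occurs only for $X=M_v(i,j-1)$.
\item The projection $M_v(i+1,0)\to M_v(i,0)$ can occur only in the last two cases of \eqref{eq theta}. Let $c$ be the first arrow of the first arm at $v$. Then one arm of $X$ has length $i+1$ and begins with an arrow $a$ such that $ac\ne0$, and the other arm of $X$ has full length. By (S2), this determines $a$, hence $X$.
\end{itemize}

Let $W=\sum_X r_X\rho_X$, with $\rho_X$ going from $\theta X$ to $X$. By the claim, $\partial_{z_s}W$ is the sum of $\pm\rho_Xy_s$ and of terms which begin with an arrow of $B$. So $\rho_Xy\in(\rad B)E$ for every arrow $y$ of $B$, and therefore $E(\rad B)\subset(\rad B)E$. It follows that $\Pi_n/(\rad B)\Pi_n$ is spanned by the products $\rho_{\theta^{n-1}X}\cdots\rho_{\theta X}\rho_X$. By hypothesis, there are no such products for large $n$.
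\end{proof}

The hypothesis of the lemma fails in general, for instance for $k[x]/(x^2)$. We enlarge the algebra so that it holds.

Let $A=kQ/I$ be a string algebra in which all paths of length $\ell\ge2$ vanish. Replace each arrow $a\colon v\to w$ by a path
\[v\xrightarrow{\ a'\ }v_a\xrightarrow{\ a''\ }w,\]
and attach at $v_a$ a \emph{tail}, that is, a path of length $2\ell$ from $v_a$ through new vertices to a new sink. Let $t_a$ be the first arrow of this tail. Let $C$ be the algebra on the new quiver with the zero relations
\[a't_a\quad\text{and}\quad a_1''a_2'a_2''\cdots a_{n-1}'a_{n-1}''a_n',\]
where $a$ runs through the arrows of $Q$, and $a_1\cdots a_n$ runs through the minimal paths in $I$. Then $C$ is a string algebra, and its nonzero paths outside the tails have length less than $2\ell$. If $P$ is the sum of the projective $C$-modules at the vertices of $Q$, then $\End_CP\cong A$.

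\begin{prop}\label{prop string}
Let $B$ be the Auslander algebra of the subcategory $\cale\subset\cmod C$, and let $e\in B$ be the projection onto $P$. Then $(B,e)$ is a $\tau_2$-finite realization of $A$.
\end{prop}

\begin{proof}
By Proposition \ref{prop sub}, the pair is a realization. We check the hypothesis of Lemma \ref{lem theta}. Suppose that $\theta^nX$ is defined for all $n$. In the first case of \eqref{eq theta}, the top stays the same and the dimension increases. In the other two cases, the top moves along an arrow. So the tops of the modules $\theta^nX$ trace out an infinite path in the quiver of $C$. This path cannot enter a tail, and it contains some arrow $a'$.

Number the arms at $v_a$ so that the second one is the tail. Then $m_1<m_2=2\ell$. Since $a't_a=0$, the module obtained after the move along $a'$ is of the form $M_{v_a}(i,0)$. After $m_1-i$ further steps, we reach $M_{v_a}(m_1,m_1-i)$. As $m_1-i<m_2$, the next step moves the top along $t_a$, into the tail. This is a contradiction.
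\end{proof}

\subsection{Proof of Theorem 1}
By \eqref{eq end}, it suffices to find a $\tau_2$-finite realization in each case. Parts (a) and (b) are Propositions \ref{prop split} and \ref{prop string}.

Part (c). Let the group $G$ act on the bound quiver of the string algebra $A$. It then acts on $C$, and it permutes the modules $M_v(i,j)$ and the path maps. So $G$ acts on the algebra $B$ of Proposition \ref{prop string}. This action fixes $e$ and induces the given action on $eBe\cong A$.

Let $B'=B*G$. Then $eB'e\cong A*G$, and $B'$ has the same global dimension as $B$, since $|G|$ is invertible in $k$. We have $DB'\cong DB\otimes_BB'$ as $B$-$B'$-bimodules. Hence, for every $B'$-module $N$, there is an isomorphism of $B$-modules
\[\Ext^2_{B'}(DB',N)\cong\Ext^2_B(DB,N)\cong N\otimes_BE.\]
So the functor $\Ext^2_{B'}(DB',-)$ is nilpotent and its values are annihilated by $e$. Thus $(B',e)$ is a $\tau_2$-finite realization of $A*G$.

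Part (d). Let $A=kQ/\fm^2$. For each vertex $v$ of $Q$, take the quiver
\[v''\xrightarrow{\ d_v\ }v\xrightarrow{\ c_v\ }v'\]
with the relation $d_vc_v=0$. Add an arrow $v'\to w''$ for each arrow $v\to w$ of $Q$, and call the resulting algebra $B$. If $e$ is the sum of the idempotents at the vertices $v$, then $eBe\cong A$. The radicals of $P_v$ and $P_{v'}$ are projective, and the radical of $P_{v''}$ is the simple module at $v$. So $B$ has global dimension at most two.

The potential is $\sum_v d_vc_v\rho_v$ with $\rho_v\colon v'\to v''$, and its derivative with respect to $c_v$ gives $\rho_vd_v=0$. Since $d_v$ is the only arrow starting at $v''$, we get $\rho_vB=k\rho_v$. Hence $Ee=0$ and $\Pi_2=0$.\qed

\section{Yoneda products at smooth points}\label{sect 4}

In this section, we prove Theorem 2. Let $J$ be a $2$-Calabi-Yau tilted algebra with radical $\fr$, let $e\in J$ be an idempotent, and let $A=eJe$. We first treat certain $J$-modules, and then lift $A$-modules to $J$-modules of this kind.

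\subsection{Layered extensions}

\begin{dfn}
An exact sequence $0\to N\to Y\to N\to0$ of $J$-modules is \emph{layered} if the induced sequence $0\to N\fr^i\to Y\fr^i\to N\fr^i\to0$ is exact for all $i\ge 0$.
\end{dfn}

\begin{lemma}\label{lem layered}
If all self-extensions of the $J$-module $N$ are layered, then the product of any two elements of $\Ext^1_J(N,N)$ is zero.
\end{lemma}

\begin{proof}
Put $N_i=N\fr^i$, and write $J=S\oplus\fr$ with $S$ a semisimple subalgebra. Let $Y$ be a self-extension of $N$. Choose $S$-linear complements of $N_{i+1}$ in $N_i$, and lift each of them to $Y\fr^i$. This gives an $S$-linear section $\sigma\colon N\to Y$ with $\sigma(N_i)\subset Y\fr^i$. The class of $Y$ is represented by the cocycle
\[\delta(j)(n)=\sigma(n)j-\sigma(nj)\qquad(j\in J,\ n\in N).\]
We have $\delta(S)=0$, and $\delta(\fr)(N_i)\subset N\cap Y\fr^{i+1}=N_{i+1}$. So all values of $\delta$ map $N_i$ to $N_{i+1}$.

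Now let $x,y,z\in\Ext^1_J(N,N)$. The product $zyx$ is, up to sign, represented by a cup product of three such cocycles. This is a $3$-cocycle all of whose values map $N_i$ to $N_{i+1}$. By restriction, it defines classes
\[\omega_i\in\Ext^3_J(N_i,N_i)\quad\text{and}\quad\zeta_i\in\Ext^3_J(N_i,N_{i+1}).\]
If $\iota_i\colon N_{i+1}\to N_i$ is the inclusion, then $\omega_i=\iota_i\zeta_i$ and $\omega_{i+1}=\zeta_i\iota_i$. Property (T1) gives $t_{N_i}(\omega_i)=t_{N_{i+1}}(\omega_{i+1})$. Since $N_i=0$ for large $i$, we conclude that $t_N(zyx)=0$. This holds for all $z$, so $yx=0$ by (T2).
\end{proof}

\subsection{Lifting modules from $A$ to $J$}
For an $A$-module $M$ and $i\ge0$, define a morphism of $J$-modules
\[\varphi_i(M)\colon M\otimes_k e\fr^i\longrightarrow\Hom_k(Je,M),\qquad m\otimes p\longmapsto\bigl(q\mapsto m\cdot pq\bigr),\]
where $\fr^0=J$. Let $c(M)$ be the image of $\varphi_0(M)$. Then the image of $\varphi_i(M)$ is $c(M)\fr^i$. The functor $c$ is the well-known intermediate extension, see for instance \cite{CBS}.

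\begin{lemma}\label{lem c}
Let $N=c(M)$.
\begin{enuma}
\item We have $Ne\cong M$, and the exact functor $(-)e$ induces an injective map $\Ext^1_J(N,N)\to\Ext^1_A(M,M)$.
\item Let $0\to M\to M'\to M\to0$ be an exact sequence such that $\rk\varphi_i(M')=2\rk\varphi_i(M)$ for all $i$. Then $c$ sends it to a layered exact sequence.
\end{enuma}
\end{lemma}

\begin{proof}
Part (a). Let $\caly$ be the category of $J$-modules $Y$ which are generated by $Ye$ and have no nonzero submodule annihilated by $e$. By construction, $c(M)$ lies in $\caly$ and $c(M)e\cong M$. For $Y\in\caly$, the natural map
\[Y\to\Hom_k(Je,Ye),\qquad y\mapsto(q\mapsto yq),\]
is injective with image $c(Ye)$. So $(-)e\colon\caly\to\cmod A$ is an equivalence. Since $\caly$ is closed under extensions, a self-extension of $N$ splits whenever its restriction to $A$ does.

Part (b). The source and the target of $\varphi_i$ are exact functors of $M$. So the image of $\varphi_i$ is a functor which preserves injections and surjections. The complex $0\to N\fr^i\to c(M')\fr^i\to N\fr^i\to0$ is therefore exact at both ends. It is exact in the middle by the hypothesis on the ranks.
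\end{proof}

\subsection{Proof of Theorem 2}
By subsection \ref{sect cy}, we may assume that $A=eJe$ as above. Let $V$ be the smooth locus of $\rep(A,d)$. The maps $\varphi_i$ are morphisms between trivial vector bundles on $V$, and only finitely many of them are nonzero. Let $U\subset V$ be the dense open subset on which all their ranks are locally constant. Since $U$ is reduced, the cokernels of the $\varphi_i$ are locally free on $U$.

Let $M$ be a point of $U$ and put $N=c(M)$. A self-extension $M'$ of $M$ is given by a tangent vector at $M$, that is, by a $k[\e]/(\e^2)$-valued point of $U$. The map $\varphi_i(M')$ is the pullback of $\varphi_i$ to this point. So its cokernel is free over $k[\e]/(\e^2)$, and $\rk\varphi_i(M')=2\rk\varphi_i(M)$. By Lemma \ref{lem c}(b), every self-extension of $M$ is the restriction of a layered self-extension of $N$.

Together with Lemma \ref{lem c}(a), this shows that $\Ext^1_J(N,N)\to\Ext^1_A(M,M)$ is bijective and that all self-extensions of $N$ are layered. Lemma \ref{lem layered} now applies to $N$. An exact functor preserves Yoneda products, so the theorem holds for $M$.

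It remains to pass from $U$ to $V$. The Hochschild cochains with values in $\Mat_d(k)$ form a complex $C^\bullet$ of trivial vector bundles on $V$. The kernel of $C^1\to C^2$ at a point is the tangent space of $V$, so this morphism has locally constant rank. Hence its kernel $Z^1$ and its cokernel $K$ are vector bundles, and the cup product is a morphism of vector bundles $Z^1\otimes Z^1\to K$. It vanishes on the dense subset $U$, hence on $V$.\qed

\begin{remark}
Smoothness is needed in Theorem 2. The algebra $k[x]/(x^2)$ occurs in Theorem 1, and the self-extension of its simple module has nonzero square.
\end{remark}

\section{Algebras which do not come from partial cluster-tilting objects}\label{sect 5}

In this section, we prove Theorem 3. The monomial example uses the classical fact that the theorem of Pappus expresses the commutativity of the coordinate ring.

\begin{dfn}\label{def pappus}
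The Pappus configuration has nine points $p_i,q_i,r_i$, for $i=1,2,3$, and nine lines. The lines $L_p$, $L_q$, $L_r$ contain the points $p_i$, the points $q_i$ and the points $r_i$, respectively. For each permutation $(i,j,h)$ of $(1,2,3)$, there is a line $L_{ijh}$ containing $p_i,q_j,r_h$.

The quiver of the \emph{Pappus algebra} has a central vertex, one arrow from a source to the center for each point, and one arrow from the center to a sink for each line. The path given by a point and a line is a zero relation if the point lies on the line.
\end{dfn}

\begin{proof}[Proof of Theorem 3]
In each case, we give a family of modules over a smooth variety and a member $M$ at which the tangent vectors of the family span $\Ext^1(M,M)$. By Lemma \ref{lem test}(a), $M$ is a smooth point. We then give two tangent vectors $\delta,\delta'$ such that $M+\delta u+\delta'v$ has no lift to $R$. By Lemma \ref{lem test}(b), their product is nonzero, and Theorem 2 applies. Note that $u$ and $v$ annihilate $uv$ on both sides.

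Part (a). Let $x_1$ act on $k[t]/(t^\ell)$ by $t$, and let $x_j$ act by an arbitrary element $f_j$ of the ideal $(t)$, for $j\ge2$. Let $M$ be the member where all $f_j$ are zero.

As $M$ is free over $k[x_1]/(x_1^\ell)$, every self-extension has a cocycle $\delta$ with $\delta(x_1)=0$. The relation $x_1x_j=x_jx_1$ shows that $\delta(x_j)$ is the multiplication by a polynomial in $t$. The relation $x_1^{\ell-1}x_j=0$ shows that its constant term is zero. So the tangent vectors of the family span $\Ext^1(M,M)$.

Let $\delta$ and $\delta'$ be the directions $f_2=t$ and $f_3=t$. In a lift to $R$, the elements $x_2$ and $x_3$ act by $tu$ and $tv$ modulo $uv$. Their commutator is then $t^2uv$, which is nonzero since $\ell\geq3$. So there is no lift.

Part (b). The Beilinson algebra has arrows $x_1,x_2,x_3\colon1\to2$ and $y_1,y_2,y_3\colon2\to3$, with relations $x_iy_j=x_jy_i$. Consider the representations of dimension $(1,1,1)$ given by
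\[x_1=y_1=1,\qquad x_2=y_2=\lambda,\qquad x_3=y_3=\mu,\]
and let $M$ be the member $\lambda=\mu=0$. In a first order deformation of $M$, a change of basis makes $x_1=y_1=1$, and the relations then give $x_j=y_j$. So the directions $\lambda$ and $\mu$ span $\Ext^1(M,M)$. In a lift of these two directions to $R$, the path $x_2y_3$ acts by $uv\ne0$ and the path $x_3y_2$ acts by $vu=0$. So there is no lift.

Part (c). Let $\alpha,\beta\colon 1\to2$ be the arrows of the Kronecker quiver. Consider the representations of dimension $(1,1,1,1)$ in which the arrows $\alpha\otimes e_i$ and $e_i\otimes\alpha$ act by $1$, the arrows $\beta\otimes e_i$ act by $\lambda$, and the arrows $e_i\otimes\beta$ act by $\mu$. Let $M$ be the member $\lambda=\mu=0$.

In a first order deformation of $M$, the four arrows involving $\alpha$ form a commutative square of units, so a change of basis makes them equal to $1$. The relations then show that the deformation belongs to the family. In a lift of the directions $\lambda$ and $\mu$ to $R$, the two paths representing $\beta\otimes\beta$ act by $uv$ and by $vu$. So there is no lift.

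Part (d). We consider representations of dimension $3$ at the center and of dimension $1$ at the other vertices. Such a representation assigns a row vector to each point and a column vector to each line. Put
\begin{gather*}
L_p=(0,1,0)^t,\qquad L_q=(1,0,0)^t,\qquad L_r=(0,0,1)^t,\\
p_i=(a_i,0,1),\qquad q_j=(0,b_j,1),\qquad r_h=(1,-c_h,0),\\
L_{ijh}=(a_i^{-1},b_j^{-1},-1)^t,
\end{gather*}
with $a_1=b_1=1$. Let $M$ be the representation in which all $a_i,b_j,c_h$ are equal to $1$.

Every deformation of $M$ over a finite dimensional local algebra, commutative or not, can be brought to this form. First, a change of basis at the center normalizes $L_p,L_q,L_r$. Rescaling at the sources gives the form of the points, and a diagonal change of basis at the center, followed by rescaling, makes $a_1=b_1=1$. Finally, the last entry of $L_{ijh}$ can be scaled to $-1$, and the relations with $p_i$ and $q_j$ determine its other entries.

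The remaining relations are $c_h=a_i^{-1}b_j$ for all permutations $(i,j,h)$. They determine the $c_h$, and they are solvable if and only if
\[b_2=a_2^{-1},\qquad b_3=a_3^{-1},\qquad a_2a_3=a_3a_2.\]
So we have a family with parameters $(a_2,a_3)\in(k^\times)^2$, whose tangent vectors span $\Ext^1(M,M)$.

Over a commutative local algebra, the pair $(a_2,a_3)$ depends only on the isomorphism class of the deformation. Indeed, an isomorphism between two normal forms is diagonal at the center, because it preserves $L_p,L_q,L_r$ up to units, and it is then scalar, because it preserves $p_1,q_1$ up to units.

Suppose that the directions $a_2$ and $a_3$ have a lift to $R$. Since $R/(uv)$ is commutative, the normal form of the lift has $a_2\equiv1+u$ and $a_3\equiv1+v$ modulo $uv$. Then $a_2a_3-a_3a_2=uv\ne0$, a contradiction.
\end{proof}

\begin{remark}\label{rem open}
The algebras in parts (b), (c) and (d) of Theorem 3 have acyclic quivers without paths of length three. So they have global dimension two and radical cube zero, and they are quotients of hereditary algebras. By Theorem 1(a), the class of endomorphism algebras of partial cluster-tilting objects is thus closed neither under quotients nor under tensor products.

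A description of this class remains open. Theorem 1 does not exhaust it, since a realization in our sense forces the algebra to be torsionless-finite, which excludes the Brauer graph algebras of infinite representation type. We do not know whether the class contains all special biserial algebras. Every torsionless-finite algebra has the form $e\,\Pi(B)\,e$, by Proposition \ref{prop sub}, but we do not know whether it always occurs in a Hom-finite category.
\end{remark}

\end{document}
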